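\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{ax}{Axiom}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{mst}{Mixture Space Theorem}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A Short Proof of the Informative Consumption\\ Representation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang and Lim (2026) axiomatize preferences that evaluate an act by its
subjective expected utility plus a convex value of the posteriors that its
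prizes induce. We give a short proof of their theorem. Each prize is labeled in
advance with a profile of likelihood ratios. The acts that respect the labels
form a single mixture space, and this space meets every indifference class, so
the classical mixture space theorem gives an additive utility for all acts at
once. The proof shows that the Mixture Aversion axiom follows from the other
axioms. It also corrects the printed statement, which omits one axiom and the
continuity of the value function.
\end{abstract}

\section{Introduction}

A decision maker (DM) who receives a prize also learns something about the state
that produced it. \citet{JL}, henceforth JL, characterize the preferences over
Anscombe--Aumann acts of a DM who values both the prize and the lesson. The
obstacle is that mixing two acts can change what a prize reveals. Independence
therefore holds only for some mixtures, and the mixture space theorem does not
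apply to the set of all acts.

It does apply to a subset that is just as good. Consider the following acts.
\begin{center}
\begin{tabular}{c|cc|}
\multicolumn{1}{c}{$f$} & $x$ & \multicolumn{1}{c}{$x'$}\\
\cline{2-3}
$\omega_1$ & $0.8$ & $0.2$\\
$\omega_2$ & $0.2$ & $0.8$\\
\cline{2-3}
\end{tabular}\hskip 2em
\begin{tabular}{c|ccc|}
\multicolumn{1}{c}{$g$} & $y$ & $z$ & \multicolumn{1}{c}{$x'$}\\
\cline{2-4}
$\omega_1$ & $0.4$ & $0.4$ & $0.2$\\
$\omega_2$ & $0.1$ & $0.1$ & $0.8$\\
\cline{2-4}
\end{tabular}
\end{center}
The likelihood ratio $4:1$ is carried by $x$ in the first act, and by $y$ and
$z$ in the second. If $x$ is indifferent to an even lottery between $y$ and $z$,
the axioms give $f\sim g$. So we are free to choose which prizes carry a given
likelihood ratio. Our idea is to make this choice once, for all acts
simultaneously.

\subsubsection*{One Mixture Space}

Label every prize with a profile of likelihood ratios, so that each label appears
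on arbitrarily high and arbitrarily low prizes. Let $\M$ be the set of acts in
which each prize reveals what its label says. Mixing within $\M$ never changes
what a prize reveals, so preferences on $\M$ have a linear representation. As in
the example, every act is indifferent to an act in $\M$. This gives an additive
formula for utility on the whole domain. Splitting a prize across states then
yields the prior, and merging two prizes yields convexity.

JL's proof of sufficiency has four lemmas and sixteen claims. It bounds each act
from both sides and patches together utilities on a growing family of domains.
It then defines the gain from making a prize fully revealing, shows that this
gain is well defined, additive, homogeneous and concave, and imports a
representation theorem for measures of uncertainty. Finally, it builds a
state-dependent utility from benchmark acts and identifies the residual with
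expected utility. None of these constructions is needed here. Our only outside
tool is the mixture space theorem, which JL also use, for constant acts.

\subsubsection*{Scope of the Theorem}

Theorem~\ref{thm:main} contains the implication proved in JL's appendix, with a
weaker hypothesis and a stronger conclusion: Mixture Aversion is not assumed, and
the value function is shown to be continuous.

JL's Theorem~1 needs two amendments to be true as printed. Its list of axioms
leaves out State-Prize Independence, which JL state and use in their proof. Its
converse fails when the value function jumps at the boundary of the simplex.
Proposition~\ref{prop:examples} gives a counterexample for each point. The second
can be repaired by requiring a continuous value function or by weakening the
continuity axiom, and we prove both versions. We also give the passage from value
functions to future menus, JL's Theorem~2, whose converse needs a bounded menu.

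\medskip

Section~\ref{sec:model} recalls the model. Section~\ref{sec:axioms} states the
axioms and the results, and Section~\ref{sec:conclusion} closes with a comment on
the role of each axiom. All proofs are in Appendix~\ref{appx:proofs}.

\subsection{Related Literature}

The model, the axioms and the theorem on \textbf{informative consumption} are due
to JL, and theirs is the only earlier proof we know of. We also take from them
the device of replacing a prize with an indifferent lottery over unused prizes.
\citet{RCH} obtain a related representation in a Savage framework, in which
expected utility is added to a value of the partition that an act generates.

In the literature on the \textbf{value of information}, naming a signal by its
normalized likelihood vector goes back to the standard experiments of
\citet{Blackwell}. Our labeling adapts that idea to signals that are also
consumed, which is why each likelihood vector needs many names. Following
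\citet{GL}, \citet{AL} characterize values of information structures through
additive separability and convexity, the form that appears in
\eqref{eq:column} below. The representation of uncertainty on which JL rely comes
from \citet{FK}. The boundary behavior of convex functions on a simplex, which
lies behind our continuity amendment, is studied by \citet{GKR}.

From \textbf{expected utility theory} we use the mixture space theorem of
\citet{HM}, in the form given by \citet{Fishburn}. Reading the prior off the
slopes of several utilities against a common one is the argument of \citet{AA}.

\section{Model}\label{sec:model}

Prizes are real numbers, $X=\R$, and $\Omega$ is a finite set of $N$ states. An
act assigns to each state $\omega$ a finitely supported lottery $f(\omega)$, which
gives $x$ with probability $f(x\mid\omega)$. The DM has a preference $\succsim$ on
the set $\F$ of acts. Acts are mixed state by state. A lottery is identified with
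the corresponding constant act, and $\delta_x$ gives $x$ for sure.

\textbf{Notation}: Let $K=\R^\Omega_+$, with unit vectors $e_\omega$ and
$\one=\sum_\omega e_\omega$. For $r\in K$, put $|r|=\sum_\omega r(\omega)$. The
\emph{direction} of $r\ne0$ is $r/|r|\in\Delta(\Omega)$. The \emph{column} of $f$
at $x$ is $f_x=(f(x\mid\omega))_{\omega}\in K$. An act is thus a family of columns
that sum to $\one$, with finite support $\supp(f)=\{x:f_x\neq0\}$. When we specify
an act by its columns, those not listed are zero. We write $p\cap f=\emptyset$ for
disjoint supports. A set of acts is \emph{aligned} if, at each prize, all their
nonzero columns have the same direction. A function $w$ on $K$ is
\emph{homogeneous} if $w(kr)=kw(r)$ for all $k\geq0$, and \emph{subadditive} if
$w(r+s)\le w(r)+w(s)$.

\subsection{Informative Consumption Representation}

Given $u:X\to\R$ and a full support prior $\mu$, let $u(p)=\sum_xp(x)u(x)$ and
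\[
U_C(f)=\sum_x(\mu\cdot f_x)\,u(x).
\]
A column $r\ne0$ occurs with probability $\mu\cdot r$ and induces the posterior
$\mu_r(\omega)=\mu(\omega)r(\omega)/(\mu\cdot r)$.

\begin{defn}\label{def:ICV}
An \textbf{IC-V representation} of $\succsim$ consists of a full support prior
$\mu$, a strictly increasing $u:X\to\R$, and a convex $V:\Delta(\Omega)\to\R$ such
that $\succsim$ is represented by
\[
U(f)=U_C(f)+\sum_{x\in\supp(f)}(\mu\cdot f_x)\,V(\mu_{f_x}).
\]
\end{defn}

\begin{defn}\label{def:IC}
An \textbf{IC representation} $(\mu,u,\alpha,A)$, with a weight $\alpha\in(0,1]$
and a future menu $A\subseteq\F$, is an IC-V representation in which
\[
V(\pi)=\frac{1-\alpha}{\alpha}\,\max_{g\in A}\sum_\omega\pi(\omega)\,u(g(\omega)).
\]
The menu is \emph{bounded} if $\{u(g(\omega)):g\in A,\ \omega\in\Omega\}$ is
bounded.
\end{defn}

The utility in Definition~\ref{def:IC} is JL's divided by $\alpha$.

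It is convenient to work with columns in place of posteriors. The formulas
\[
w(r)=(\mu\cdot r)V(\mu_r),\quad w(0)=0,\qquad\text{and}\qquad
V(\pi)=w\bigl((\pi(\omega)/\mu(\omega))_\omega\bigr)
\]
give a bijection between functions $V$ on $\Delta(\Omega)$ and homogeneous
functions $w$ on $K$. The posterior $\mu_{r+s}$ is the average of $\mu_r$ and
$\mu_s$ with weights proportional to $\mu\cdot r$ and $\mu\cdot s$, so $V$ is
convex if and only if $w$ is subadditive. Also, $V$ is continuous if and only if
$w$ is; at $r=0$, use that a continuous $V$ is bounded. An IC-V utility is
therefore the same thing as
\begin{equation}\label{eq:column}
U(f)=U_C(f)+\sum_xw(f_x),\qquad w\text{ homogeneous and subadditive.}
\end{equation}

\section{Axioms and Representation Theorem}\label{sec:axioms}

The five axioms are JL's, in their order. We make explicit two conventions that
they leave implicit: $a>0$ in Axiom~\ref{ax:skew}, and $x\in\supp(f)$ in
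Axiom~\ref{ax:prize}.

\begin{ax}[Basic Axioms]\label{ax:basic}~
\begin{enumerate}
\item (Basic Rationality) $\succsim$ is complete and transitive.
\item (Continuity) Whenever $f\succ g\succ h$, the subsets
$\{a:af+(1-a)h\succsim g\}$ and $\{a:g\succsim af+(1-a)h\}$ of $[0,1]$ are closed.
\item (Monotonicity) $\delta_x\succ\delta_y$ whenever $x>y$.
\end{enumerate}
\end{ax}

\subsection{Skewness Independence}

Independence is required when mixing preserves what each prize reveals.

\begin{ax}[Skewness Independence]\label{ax:skew}
Suppose that $f_x$ and $g_x$ are nonnegative multiples of $h_x$ for every
$x\in\supp(h)$. Then, for $a\in(0,1]$,
\[
f\succsim g\iff af+(1-a)h\succsim ag+(1-a)h.
\]
\end{ax}

\subsection{Prize Independence}

The act $fxp$ pays the lottery $p$ whenever $f$ pays $x$. Its column at $z\neq x$
is $f_z+p(z)f_x$, and its column at $x$ is $p(x)f_x$. The act $f_\omega xp$ agrees
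with $fxp$ in state $\omega$ and with $f$ in the other states.

\begin{ax}[Prize Independence]\label{ax:prize}
Let $x\in\supp(f)$. Then $\delta_x\succsim p$ implies $f\succsim fxp$. When
$p\cap f=\emptyset$, also $p\succsim\delta_x$ implies $fxp\succsim f$. Both
implications hold as well with $\succ$ in place of $\succsim$.
\end{ax}

\begin{ax}[State-Prize Independence]\label{ax:state}
Let $f_x=f_y$, $p\sim\delta_x$ and $q\sim\delta_y$, with $p\cap f=\emptyset$ and
$q\cap f=\emptyset$. Then $f_\omega xp\sim f_\omega yq$ for every state $\omega$.
\end{ax}

\subsection{Mixture Aversion}

The last axiom will be a conclusion here, and not an assumption.

\begin{ax}[Mixture Aversion]\label{ax:mix}
$f\sim g$ implies $f\succsim af+(1-a)g$ for all $a\in[0,1]$.
\end{ax}

\subsection{Representation Theorem}

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\succsim$ satisfies Axioms~\ref{ax:basic}--\ref{ax:state}.
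\item[(b)] $\succsim$ satisfies Axioms~\ref{ax:basic}--\ref{ax:mix}.
\item[(c)] $\succsim$ has an IC-V representation with $V$ continuous.
\end{enumerate}
They remain equivalent if Continuity is imposed only on aligned triples $f,g,h$
in (a) and (b), and $V$ is not required to be continuous in (c).
\end{thm}

As in JL, $u$ need not be continuous, and it may be bounded or unbounded.

\begin{thm}\label{thm:menu}
$\succsim$ has an IC-V representation with $V$ Lipschitz if and only if it has an
IC representation with a bounded menu.
\end{thm}

These statements contain three conditions that JL's printed statements do not:
Axiom~\ref{ax:state}, the continuity of $V$, and the boundedness of the menu. None
can be dropped.

\begin{prop}\label{prop:examples}
There are preferences that
\begin{enumerate}
\item satisfy Axioms~\ref{ax:basic}, \ref{ax:skew}, \ref{ax:prize} and
\ref{ax:mix} but have no IC-V representation;
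\item have an IC-V representation but violate Continuity;
\item have an IC representation but no IC-V representation with $V$ Lipschitz.
\end{enumerate}
\end{prop}

\section{Conclusion}\label{sec:conclusion}

Labeling the prizes separates the roles of the axioms. Skewness Independence makes
utility linear on $\M$. Prize Independence, applied to unused prizes, carries that
utility to all acts. State-Prize Independence turns the weight on consumption into
a probability. The taste for information comes from Prize Independence applied to
prizes already in use, since it says that pooling two signals cannot help the DM.
This is why Mixture Aversion adds nothing.

\begin{thebibliography}{99}

\bibitem[Anscombe and Aumann(1963)]{AA}
Anscombe, F.~J. and R.~J. Aumann (1963).
A definition of subjective probability.
\emph{Annals of Mathematical Statistics} 34, 199--205.

\bibitem[Azrieli and Lehrer(2008)]{AL}
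Azrieli, Y. and E.~Lehrer (2008).
The value of a stochastic information structure.
\emph{Games and Economic Behavior} 63, 679--693.

\bibitem[Blackwell(1951)]{Blackwell}
Blackwell, D. (1951).
Comparison of experiments.
In \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics
and Probability}, 93--102.

\bibitem[Fishburn(1970)]{Fishburn}
Fishburn, P.~C. (1970).
\emph{Utility Theory for Decision Making}. New York: Wiley.

\bibitem[Frankel and Kamenica(2019)]{FK}
Frankel, A. and E.~Kamenica (2019).
Quantifying information and uncertainty.
\emph{American Economic Review} 109, 3650--3680.

\bibitem[Gale et~al.(1968)]{GKR}
Gale, D., V.~Klee, and R.~T. Rockafellar (1968).
Convex functions on convex polytopes.
\emph{Proceedings of the American Mathematical Society} 19, 867--873.

\bibitem[Gilboa and Lehrer(1991)]{GL}
Gilboa, I. and E.~Lehrer (1991).
The value of information: An axiomatic approach.
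\emph{Journal of Mathematical Economics} 20, 443--459.

\bibitem[Herstein and Milnor(1953)]{HM}
Herstein, I.~N. and J.~Milnor (1953).
An axiomatic approach to measurable utility.
\emph{Econometrica} 21, 291--297.

\bibitem[Jiang and Lim(2026)]{JL}
Jiang, X. and X.~Z. Lim (2026).
Informative consumption.
arXiv preprint, version of June 15, 2026.

\bibitem[Rommeswinkel et~al.(2023)]{RCH}
Rommeswinkel, H., H.-C. Chang, and W.-T. Hsu (2023).
Preference for knowledge.
\emph{Journal of Economic Theory} 214, 105737.

\end{thebibliography}

\appendix

\section{Appendix: Proofs}\label{appx:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Clearly (b) implies (a). Steps 0--4 derive an IC-V representation from (a), using
Continuity only on aligned triples. Step 5 uses the full Continuity axiom to show
that $V$ is continuous. Step 6 proves that (c) implies (b) in both versions.

\subsubsection*{Step 0: Lotteries and neutral replacements}

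We use the following classical result \citep[Theorem 8.4]{Fishburn}.

\begin{mst}
Let $\succsim$ be complete and transitive on a convex subset of a real vector
space. Suppose that (i) $f\succ g$ implies $af+(1-a)h\succ ag+(1-a)h$ for all $h$
and all $a\in(0,1)$, and (ii) $f\succ g\succ h$ implies
$af+(1-a)h\succ g\succ bf+(1-b)h$ for some $a,b\in(0,1)$. Then $\succsim$ has an
affine representation, unique up to positive affine transformation.
\end{mst}

It applies to every convex aligned set of acts: Axiom~\ref{ax:skew} gives (i), and
Continuity gives (ii). The constant acts form such a set. So lotteries are ranked
by $u(p)=\sum_xp(x)u(x)$ for some $u$, which is strictly increasing by
Monotonicity. In particular, whenever $y<x<z$ there is a lottery $p\sim\delta_x$
with support $\{y,z\}$.

Call the passage from $f$ to $fxp$ a \emph{neutral replacement} if
$x\in\supp(f)$, $p\sim\delta_x$, and $p\cap f=\emptyset$. It deletes the column
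$f_x$ and creates the column $p(z)f_x$ at each $z\in\supp(p)$. By
Axiom~\ref{ax:prize}, it satisfies $fxp\sim f$.

\subsubsection*{Step 1: A mixture space that meets every indifference class}

The set $\Delta(\Omega)$ has at most the cardinality of $[0,1)$, so there is a
surjection $\theta:X\to\Delta(\Omega)$ with period $1$. Call $\theta(x)$ the
\emph{label} of $x$. Each label appears on arbitrarily high and arbitrarily low
prizes. Let
\[
\M=\{f\in\F: f_x=|f_x|\,\theta(x)\text{ for all }x\}.
\]

\emph{Every act $f$ can be moved into $\M$ by finitely many neutral replacements.}
Indeed, take each $x\in\supp(f)$ in turn. Choose $y<x<z$ outside the current
support, both labeled with the direction of $f_x$, and replace $x$ with the
indifferent lottery on $\{y,z\}$.

The set $\M$ is convex and aligned, so $\succsim$ has an affine representation on
it. Identify $f\in\M$ with the finitely supported vector $(|f_x|)_{x\in X}$. This
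identification preserves mixtures and places $\M$ in the hyperplane
$\sum_x|f_x|=N$. As the hyperplane misses the origin, the affine representation
extends to a linear function of finitely supported vectors.\footnote{In a linear
relation among points of $\M$ the coefficients sum to zero. A nontrivial relation
can thus be rescaled to an equality of two convex combinations, which an affine
function respects. So the linear extension to the span of $\M$ is well defined,
and it extends further to the whole space.} Hence there is $c:X\to\R$ such that
\begin{equation}\label{eq:c}
\sum_x|f_x|\,c(x)\quad\text{represents $\succsim$ on $\M$.}
\end{equation}

\subsubsection*{Step 2: Utility on all acts}

Fix $d\in\Delta(\Omega)$ and prizes $y<x<z$ labeled $d$. Let $p\sim\delta_x$ have
support $\{y,z\}$. Form $f\in\M$ by setting $f_x=d$ and placing the remainder
$\one-d$, if nonzero, at a suitably labeled fourth prize. Then $fxp\in\M$ and
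$fxp\sim f$. By \eqref{eq:c} and the choice of $p$,
\[
c(x)=p(y)c(y)+p(z)c(z),\qquad u(x)=p(y)u(y)+p(z)u(z).
\]
So any three of the points $(u(x),c(x))$ with $\theta(x)=d$ are collinear. Their
first coordinates are distinct, so there are numbers $m(d)$ and $w(d)$ with
\[
c(x)=m(d)u(x)+w(d)\quad\text{whenever }\theta(x)=d.
\]
Extend $m$ and $w$ homogeneously to $K$, and define for every $f\in\F$
\begin{equation}\label{eq:U}
U(f)=\sum_x\bigl[m(f_x)u(x)+w(f_x)\bigr].
\end{equation}
On $\M$ this is \eqref{eq:c}. A neutral replacement leaves $U$ unchanged, by
homogeneity and $u(p)=u(x)$. By Step 1, every act is therefore indifferent to an
act in $\M$ with the same value of $U$. Hence $U$ represents $\succsim$ on $\F$.

\subsubsection*{Step 3: The prior}

Let $r\in K$ with $r\le\frac12\one$, fix $\omega$, and put $s=r(\omega)e_\omega$.
Let $f$ have columns $f_0=f_1=r$ and $f_2=\one-2r$. For $x\in\{0,1\}$, choose
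$p\sim\delta_x$ with $p\cap f=\emptyset$. The act $f_\omega xp$ has the column
$r-s$ at $x$ and the new columns $p(z)s$, so
\begin{equation}\label{eq:split}
\begin{split}
U(f_\omega xp)-U(f)={}&\bigl[m(s)+m(r-s)-m(r)\bigr]u(x)\\
&+w(s)+w(r-s)-w(r).
\end{split}
\end{equation}
By Axiom~\ref{ax:state}, this is the same for $x=0$ and $x=1$. Since
$u(0)\neq u(1)$, we get $m(r)=m(s)+m(r-s)$. Removing one coordinate at a time and
using homogeneity gives
\[
m(r)=\mu\cdot r\quad\text{for all }r\in K,\qquad\text{where }\mu(\omega):=m(e_\omega).
\]

Now take the act with $f_1=e_\omega$ and $f_2=\one-e_\omega$. Replacing the prize
$1$ with $\delta_0$ lowers $U$ by $\mu(\omega)(u(1)-u(0))$. This is a strict loss
by Axiom~\ref{ax:prize}, so $\mu(\omega)>0$. After dividing $U$, $m$ and $w$ by
$\sum_\omega\mu(\omega)$, we have a full support prior $\mu$ and
$U(f)=U_C(f)+\sum_xw(f_x)$.

\subsubsection*{Step 4: Convexity}

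Let $p\sim\delta_1$ have support $\{0,2\}$, and put $\lambda=p(0)$. Take nonzero
$r,s\in K$, scaled by a common factor so that $s+r/\lambda\le\one$. Let
\[
f_0=s,\qquad f_1=r/\lambda,\qquad f_3=\one-s-r/\lambda.
\]
Let $g$ result from replacing the prize $1$ with $p$. Then $g_0=r+s$,
$g_2=(1-\lambda)r/\lambda$, $g_3=f_3$, and $U_C(g)=U_C(f)$. By
Axiom~\ref{ax:prize} and homogeneity,
\[
0\le U(f)-U(g)=w(r)+w(s)-w(r+s).
\]
So $w$ is subadditive. This is \eqref{eq:column}, and $\succsim$ has an IC-V
representation.

\subsubsection*{Step 5: Continuity of $V$}

Subtracting a linear function from $w$ changes $U$ by a constant, so we may assume
that $w(e_\omega)=0$ for all $\omega$. Then $w$ is nonincreasing, because
$w(r+s)\le w(r)+\sum_\omega s(\omega)w(e_\omega)=w(r)$.

By homogeneity, it suffices to prove continuity at each $r\le\frac12\one$. For
$a\in(0,1)$ put $r_a=ar+(1-a)\one$. Every $s\in K$ close enough to $r$ satisfies
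$ar\le s\le r_a$, and hence
\[
w(r_a)\le w(s)\le a\,w(r).
\]
It remains to show that $\liminf_{a\uparrow1}w(r_a)\ge w(r)$.

Let $f_0=r$ and $f_1=\one-r$. Axiom~\ref{ax:prize} and Monotonicity give
$f\succ\delta_0\succ\delta_{-1}$. The act $g=bf+(1-b)\delta_{-1}$ has utility
$bU(f)+(1-b)U(\delta_{-1})$. Given $\varepsilon>0$, we can thus choose $b<1$ with
$f\succ g\succ\delta_0$ and $U(g)>U(f)-\varepsilon$. By Continuity,
$af+(1-a)\delta_0\succ g$ for all $a$ near $1$. For those $a$,
\[
-\varepsilon<U\bigl(af+(1-a)\delta_0\bigr)-U(f)=w(r_a)-w(r)+O(1-a).
\]
Letting $a\uparrow1$ and then $\varepsilon\downarrow0$ shows that $w$, and hence
$V$, is continuous.

\subsubsection*{Step 6: Necessity of the axioms}

Let $U$ be as in \eqref{eq:column}. Basic Rationality is immediate. On lotteries
$U(p)=u(p)+w(\one)$, which gives Monotonicity. By homogeneity, $U$ is affine on the
segment between any two aligned acts. This gives Axiom~\ref{ax:skew}, and
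Continuity for aligned triples. If $V$ is continuous, then $U$ is continuous on
every segment, which gives Continuity in full.

Subadditivity and homogeneity give
\[
U(fxp)-U(f)\le(\mu\cdot f_x)\bigl(u(p)-u(x)\bigr),
\]
with equality if $p\cap f=\emptyset$. As $\mu\cdot f_x>0$ for $x\in\supp(f)$,
Axiom~\ref{ax:prize} follows. Both replacements in Axiom~\ref{ax:state} change $U$
by $w(s)+w(r-s)-w(r)$, where $r=f_x=f_y$ and $s=r(\omega)e_\omega$, so that axiom
holds. Finally, $w$ is convex, so $U$ is convex, which gives Axiom~\ref{ax:mix}.
\qed

\subsection{Proof of Theorem \ref{thm:menu}}

With a bounded menu, $V$ is a maximum of linear functions with uniformly bounded
coefficients, so it is convex and Lipschitz.

Conversely, let $V$ be convex and $L$-Lipschitz for the $\ell^1$ norm. As in JL, we
turn supporting hyperplanes into acts with prizes $0$ and $1$. At each $\pi$ in the
relative interior of $\Delta(\Omega)$, choose $v\in\R^\Omega$ with
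$v\cdot\pi=V(\pi)$ and $v\cdot\pi'\le V(\pi')$ for all $\pi'\in\Delta(\Omega)$.
Taking $\pi'=\pi\pm\varepsilon(e_\omega-\pi)$ for small $\varepsilon$ gives
$|v(\omega)-V(\pi)|\le2L$. So the closure $C$ of the set of chosen vectors is a
compact subset of $[-B,B]^\Omega$ for some $B>0$. We have
$V(\pi)=\max_{v\in C}v\cdot\pi$ on the relative interior, and hence everywhere by
continuity.

For each $v\in C$, put in $A$ the act that in state $\omega$ pays $1$ with
probability $(v(\omega)+B)/(2B)$ and pays $0$ otherwise. Choose $\alpha$ with
$(1-\alpha)/\alpha=2B/(u(1)-u(0))$. The menu is bounded, and the function in
Definition~\ref{def:IC} equals $V$ plus a constant. \qed

\subsection{Proof of Proposition \ref{prop:examples}}

\paragraph*{Part 1:}
Let $N=2$ and $U(f)=\sum_xe^x\max_\omega f(x\mid\omega)$. This is \eqref{eq:U} with
$u(x)=e^x$, $m(r)=\max_\omega r(\omega)$ and $w=0$. It equals $u(p)$ on lotteries.
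It is convex, continuous on segments, and affine between aligned acts. Since $u>0$
and $m$ is subadditive,
\[
U(fxp)-U(f)\le m(f_x)\bigl(u(p)-u(x)\bigr),
\]
with equality if $p\cap f=\emptyset$. So Axioms~\ref{ax:basic}, \ref{ax:skew},
\ref{ax:prize} and \ref{ax:mix} hold as in Step 6. For
$f=\frac12\delta_0+\frac12\delta_1$, however, \eqref{eq:split} equals $e^x/2$,
which differs between $x=0$ and $x=1$. Thus Axiom~\ref{ax:state} fails, and by
Step 6 there is no IC-V representation.

\paragraph*{Part 2:}
Let $N=2$, let $\mu$ be uniform, and let $u(x)=x$. Let $V$ equal $1$ at the two
degenerate beliefs and $0$ elsewhere, a convex function. Let $f$ pay $1$ in
$\omega_1$ and $-1$ in $\omega_2$, and let $g=\delta_{1/2}$ and
$h=\frac12\delta_1+\frac12\delta_{-1}$. Their utilities are $1$, $\frac12$ and $0$.
But $U(af+(1-a)h)=0$ for every $a<1$, so $\{a:g\succsim af+(1-a)h\}=[0,1)$ is not
closed.

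\paragraph*{Part 3:}
Let $N=3$, let $\mu$ be uniform, and let $u(x)=x$ and $\alpha=\frac12$. Let $A$
consist of $\delta_0$ and, for each $\tau\in(0,1]$, the act that pays $-\tau^2$,
$2\tau-\tau^2$ and $-\tau^2-1/\tau$ in the three states. At the belief $\pi$, this
act is worth $2\tau\pi_2-\tau^2-\pi_3/\tau$. That expression is continuous in
$\tau$, with upper limit at most $0$ as $\tau\downarrow0$, so the maximum over $A$
is attained. For small $t>0$,
\[
V(1-t,\,t,\,0)=t^2,\qquad V(1-t-2t^3,\,t,\,2t^3)=0.
\]
For the second equality, note that $2\tau t-\tau^2\le0$ if $\tau\ge2t$, while
$2\tau t-\tau^2\le t^2<2t^3/\tau$ if $\tau<2t$. So $V$ is not Lipschitz. Neither is
$w$ on $\Delta(\Omega)$, where it equals $V/3$.

Take any other IC-V representation, with associated functions $U'$, $V'$ and $w'$.
Both $U$ and $U'$ are affine on $\M$, so $U'=\kappa U+b$ on $\M$ for some
$\kappa>0$ and $b\in\R$. This identity holds on $\F$, because $\M$ meets every
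indifference class. Evaluating it at the act whose columns, at four fixed prizes,
are $\pi$ and the three vectors $(1-\pi(\omega))e_\omega$ shows that $w'-\kappa w$
is affine on $\Delta(\Omega)$. So $w'$ is not Lipschitz on $\Delta(\Omega)$, as it
would be if $V'$ were Lipschitz. \qed

\end{document}
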